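# Long chains modulo small sets: an exact criterion, and arbitrarily long chains at gap one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that there is no sequence of length $\mu^+$ in ${}^\kappa\mu$ increasing modulo $[\kappa]^{<\sigma}$, provided that $\sigma^+<\kappa\le\mu$ and $\operatorname{cf}([\mu]^\sigma,\subseteq)\le\mu$. We prove a structure theorem for increasing sequences with no assumption on cardinal arithmetic. For $\kappa<\aleph_\kappa$ it replaces the covering hypothesis by a necessary and sufficient condition. We also show that the hypothesis $\sigma^+<\kappa$ is sharp: for every regular $\sigma$, there can consistently be chains of any prescribed length when $\kappa=\sigma^+$. In particular, ${}^{\omega_1}\omega_1$ can contain chains modulo finite of any prescribed length.

## 1. Introduction

Fix an infinite cardinal $\sigma$, and call a set *small* if it has size less than $\sigma$. For ordinal-valued functions, $f<^*g$, $f\le^*g$ and $f=^*g$ mean that the relation holds pointwise outside a small set.

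Let $\kappa>\sigma$. A sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in ${}^\kappa\gamma$ is

- a *strict chain* if it is $<^*$-increasing;
- a *weak chain* if it is $\le^*$-increasing and $|\{i:f_\alpha(i)<f_\beta(i)\}|=\kappa$ whenever $\alpha<\beta$.

Every strict chain is a weak chain. A *chain of subsets of $\kappa$* is a weak chain in ${}^\kappa2$.

### Previous results

Shelah [9] proved that if $\sigma^{++}\le\kappa\le\mu$, $\gamma<\mu^+$ and $\operatorname{cf}([\mu]^\sigma,\subseteq)\le\mu$, then ${}^\kappa\gamma$ contains no strict chain of length $\mu^+$. He conjectured that, for $\sigma$ a successor and $\kappa=\sigma^{++}$, there is never a strict chain of length $\mu^+$ in ${}^\kappa\mu$. He also asked whether ${}^{\sigma^+}\sigma^+$ can consistently contain a strict chain of length $\sigma^{++}$ [9, Problem 3].

The strongest later nonexistence results I know are due to Inamdar [2]. His three main theorems exclude:

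1. weak chains of length $\kappa^+$ in ${}^\kappa\kappa$, for $\kappa=\sigma^{++}$;
2. strict chains of length $\kappa^+$ in ${}^\kappa\kappa$, for limit cardinals $\kappa$ with $\sigma<\kappa<\aleph_\kappa$;
3. strict chains of length $\mu^+$ in ${}^\kappa\mu$, for $\kappa=\sigma^{++}$ and $\sigma\le\mu<\aleph_\kappa$.

His method gives sufficient conditions in terms of covering and meeting numbers.

On the existence side, take $\sigma=\omega$. Koszmider proved the consistency of chains of length $\omega_2$, first of subsets of $\omega_1$ [4] and then strict chains in ${}^{\omega_1}\omega_1$ [5]; see also [11]. Inamdar [2, §1] lists longer chains of either kind as an open problem. Length $\omega_3$ for *subsets* is asserted in a preprint of Irrgang [3]. I also recall, without having the text at hand, a proof of that case by Asperó and Gallart.

### New results

For a cardinal $\tau$, put
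$$c(\tau)=\sigma^++|\{\nu:\nu\text{ is a cardinal and }\sigma<\nu\le\tau\}|.$$

**Theorem A.** Let $\sigma^{++}\le\kappa<\lambda=\operatorname{cf}\lambda$ and $\gamma<\lambda$. Let $\langle f_\alpha:\alpha<\lambda\rangle$ be $\le^*$-increasing in ${}^\kappa\gamma$.

1. Outside some set of at most $c(|\gamma|)$ coordinates, the sequence is eventually constant modulo small sets.
2. There is a partition $\kappa=E\cup A\cup B$ with $|E|\le c(\kappa)$ such that the sequence is eventually constant modulo small sets on $A$, and has an exact upper bound $g$ on $B$ with $\kappa<\operatorname{cf}g(i)\le\gamma$ for all $i\in B$.

Here "exact upper bound" means that $f_\alpha\restriction B<^*g$ for all $\alpha$, and that each $h\in\prod_{i\in B}g(i)$ satisfies $h<^*f_\alpha\restriction B$ for some $\alpha$. For strict chains with $\lambda>2^\kappa$, the existence of exact upper bounds is classical [7]. Theorem A assumes nothing about powers or covering numbers.

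A *$\lambda$-scale* in a product of ordinals is a $<^*$-increasing, $\le^*$-cofinal sequence of length $\lambda$.

**Theorem B.** Let $\sigma^{++}\le\kappa<\aleph_\kappa$, let $\lambda>\kappa$ be regular, and let $\gamma<\lambda$. The following are equivalent.

- (a) There is a strict chain of length $\lambda$ in ${}^\kappa\gamma$.
- (b) There is a weak chain of length $\lambda$ in ${}^\kappa\gamma$.
- (c) There is a set $\mathfrak a$ of $\kappa$ many regular cardinals in $(\kappa,\gamma]$ such that $\prod\mathfrak a$ has a $\lambda$-scale modulo $[\mathfrak a]^{<\sigma}$.

**Corollary C.** Let $\kappa\ge\sigma^{++}$ be any cardinal.

1. If $\mu<\aleph_\kappa$, there is no weak chain of length $(\kappa+\mu)^+$ in ${}^\kappa\mu$.
2. There is no chain of subsets of $\kappa$ of length $\kappa^+$.
3. Suppose $\mu\ge\sigma^{++}$, $\gamma<\mu^+$, and ${}^\kappa\gamma$ contains a strict chain of length $\mu^+$. Then at least $\sigma^{++}$ singular cardinals $\nu<\mu$ of cofinality $\sigma^+$ satisfy $\operatorname{pp}(\nu)>\mu$.

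Part 1 contains Inamdar's three theorems, apart from the trivial case $\mu<\kappa$ of the third, and extends the last two to weak chains. It also covers successors of fixed points of the aleph function. Part 2 covers the fixed points themselves.

By part 3, Shelah's conjecture follows from his Weak Hypothesis [8], which says that for each $\lambda$ only countably many singular $\nu<\lambda$ have $\operatorname{pp}(\nu)\ge\lambda$. That hypothesis can fail [1], and **I do not decide the conjecture in ZFC**. Theorem B identifies the pcf statement to which it is equivalent.

Our last theorem concerns Shelah's other hypothesis, $\sigma^+<\kappa$.

**Theorem D.** Suppose $\sigma^{<\sigma}=\sigma$ and $2^\sigma=\sigma^+$, and let $\lambda>\sigma^+$ be a cardinal. Assume
$$\nu^\sigma=\nu^+\text{ and }\square_\nu\quad\text{for every cardinal }\nu\in(\sigma,\lambda]\text{ with }\operatorname{cf}\nu\le\sigma.\tag{$*$}$$
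Then some ${<}\sigma$-directed closed, cofinality-preserving forcing adds a strict chain of length $\lambda$ in ${}^{\sigma^+}\sigma^+$ and a chain of subsets of $\sigma^+$ of length $\lambda$.

Condition $(*)$ is vacuous for $\lambda<\sigma^{+\omega}$. In $L$, all the hypotheses hold for every regular $\sigma$ and every $\lambda$. So Theorem D answers Shelah's Problem 3 positively for every regular $\sigma$. For $\sigma=\omega$ it extends both of Koszmider's theorems from $\omega_2$ to any length. Corollary E treats singular $\sigma$.

## 2. Proof of Theorem A

Fix a sequence as in the theorem. For $U\subseteq\kappa$, $R\subseteq\gamma$ and $\alpha\le\beta<\lambda$, let
$$D(\alpha,\beta;U,R)=\{i\in U:\exists\zeta\in R\ \ f_\alpha(i)<\zeta\le f_\beta(i)\}.$$
Say that $(U,R)$ is *stable from $\alpha$* if this set is small for every $\beta\ge\alpha$. Say that it is *stable* if it is stable from some $\alpha$.

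If $\alpha\le\alpha'\le\beta'\le\beta$, then $D(\alpha',\beta';U,R)\setminus D(\alpha,\beta;U,R)$ is small. Since $\lambda$ is regular, this gives two facts.

- **(P1)** Fewer than $\lambda$ stable pairs are all stable from a common $\alpha$.
- **(P2)** Given fewer than $\lambda$ pairs $(U,R)$, none stable from $\alpha$, there is $\beta>\alpha$ such that all the sets $D(\alpha,\beta;U,R)$ are nonempty.

The first lemma is Shelah's pigeonhole argument from [9]. We apply it to witnesses of instability instead of to a cofinal family.

**Lemma 2.1.** There is $N\in[\kappa]^{\le\sigma^+}$ such that $(I,R)$ is stable whenever $I\in[\kappa\setminus N]^{\le\sigma}$ and $R\in[\gamma]^{\le\sigma}$.

*Proof.* Take a maximal disjoint family of sets $I\in[\kappa]^\sigma$ for which some $R_I\in[\gamma]^{\le\sigma}$ makes $(I,R_I)$ unstable. If it has at most $\sigma^+$ members, its union serves as $N$.

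Otherwise fix a subfamily $\mathcal I$ of size $\sigma^{++}$. By (P2), choose an increasing sequence $\langle\alpha_\varepsilon:\varepsilon<\sigma^+\rangle$ with $D(\alpha_\varepsilon,\alpha_{\varepsilon+1};I,R_I)\ne\emptyset$ for all $\varepsilon$ and all $I\in\mathcal I$.

The sequence $\langle f_{\alpha_\varepsilon}(i):\varepsilon<\sigma^+\rangle$ is nondecreasing for all but at most $\sigma^+$ coordinates $i$. So for some $I\in\mathcal I$ it is nondecreasing at every $i\in I$. For each $\varepsilon$, pick $(i,\zeta)\in I\times R_I$ with $f_{\alpha_\varepsilon}(i)<\zeta\le f_{\alpha_{\varepsilon+1}}(i)$. By monotonicity these $\sigma^+$ pairs are distinct, contradicting $|I\times R_I|\le\sigma$. ∎

The next two lemmas replace the use of covering families in the domain and in the range.

**Lemma 2.2.** If $(I,R)$ is stable for every $I\in[U]^{\le\sigma}$, then $(U,R)$ is stable.

*Proof.* Induct on $\nu=|U|$; we may assume $\nu>\sigma$. Write $U$ as an increasing union of sets $U_j$ ($j<\operatorname{cf}\nu$) of size less than $\nu$. By induction and (P1), all $(U_j,R)$ are stable from some $\alpha$.

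If $\operatorname{cf}\nu>\sigma$, every subset of $U$ of size $\sigma$ lies in some $U_j$. Hence $(U,R)$ is stable from $\alpha$.

Suppose $\operatorname{cf}\nu\le\sigma$. Then $|D(\alpha,\beta;U,R)|\le\sigma$ for all $\beta\ge\alpha$. Take a maximal disjoint family of sets $I\in[U]^\sigma$ such that $(I,R)$ is not stable from $\alpha$. By (P2) it has at most $\sigma$ members, so its union $I^*$ has size at most $\sigma$. Now $(I^*,R)$ is stable by hypothesis, and $(U\setminus I^*,R)$ is stable from $\alpha$ by maximality. Hence $(U,R)$ is stable. ∎

**Lemma 2.3.** For every cardinal $\tau\in[\sigma,\lambda)$ there is $E_\tau\subseteq\kappa$ with $|E_\tau|\le c(\tau)$ such that $(\kappa\setminus E_\tau,R)$ is stable for all $R\in[\gamma]^{\le\tau}$.

*Proof.* Induct on $\tau$. By the preceding lemmas we can take $E_\sigma=N$. For $\tau>\sigma$, put $E=\bigcup_{\sigma\le\nu<\tau}E_\nu$ and $U=\kappa\setminus E$. Then $|E|\le c(\tau)$.

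Write any $R\in[\gamma]^{\le\tau}$ as an increasing union of sets $R_j$ ($j<\operatorname{cf}\tau$) of size less than $\tau$. All $(U,R_j)$ are stable from some $\alpha_R$. For $\beta\ge\alpha_R$,
$$D(\alpha_R,\beta;U,R)=\bigcup_{j<\operatorname{cf}\tau}D(\alpha_R,\beta;U,R_j)\tag{1}$$
is an increasing union of small sets. If $\operatorname{cf}\tau>\sigma$ it is small, and $E_\tau=E$ works.

If $\operatorname{cf}\tau\le\sigma$, the set (1) has size at most $\sigma$. Take a maximal disjoint family of sets $I\in[U]^\sigma$ for which some $R_I\in[\gamma]^{\le\tau}$ makes $(I,R_I)$ unstable. Suppose it has $\sigma^+$ distinct members, and let $R$ be the union of their witnesses. Then $|R|\le\tau$, and by (P2) some set (1) meets all these members. This is impossible.

So the union of the family has size at most $\sigma$. Add it to $E$ to obtain $E_\tau$. Maximality and Lemma 2.2 finish the proof. ∎

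**Proof of A(1).** Apply Lemma 2.3 with $\tau=\max(|\gamma|,\sigma)$ and $R=\gamma$. Note that $D(\alpha,\beta;U,\gamma)=\{i\in U:f_\alpha(i)<f_\beta(i)\}$. ∎

**Proof of A(2).** If $|\gamma|\le\kappa$, use part 1 and take $B=\emptyset$. Otherwise $\kappa^+<\lambda$, and we can use the standard projection argument of pcf theory [7].

Let $U=\kappa\setminus E_\kappa$. For $R\in[\gamma]^{\le\kappa}$ and $i\in U$, let $f^R_\alpha(i)$ be the least element of $R\cup\{\gamma\}$ strictly above $f_\alpha(i)$. Since $(U,R)$ is stable, one of the functions $f^R_\alpha$, call it $g_R$, satisfies $f^R_\beta=^*g_R$ for all large $\beta$.

We claim that there is $R\in[\gamma]^{\le\kappa}$ such that $g_{R'}=^*g_R$ whenever $R\subseteq R'\in[\gamma]^{\le\kappa}$. If not, build an increasing sequence $\langle R_\varepsilon:\varepsilon<\kappa^+\rangle$ such that $g_{R_\varepsilon}=^*g_{R_{\varepsilon+1}}$ always fails. As $\kappa^+<\lambda$, a single $\alpha$ satisfies $f_\alpha^{R_\varepsilon}=^*g_{R_\varepsilon}$ for all $\varepsilon$. For each $i$, the ordinals $f_\alpha^{R_\varepsilon}(i)$ are nonincreasing in $\varepsilon$, hence eventually constant. As $|U|\le\kappa$, the functions $f_\alpha^{R_\varepsilon}$ are eventually equal, a contradiction.

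Fix such an $R$ and put $g=g_R$, so that $0<g(i)\le\gamma$. Taking $R'=R\cup S$ shows that for every $S\in[\gamma]^{\le\kappa}$ and all large $\alpha$,
$$f_\alpha(i)<g(i)\quad\text{and}\quad S\cap g(i)\subseteq f_\alpha(i)+1\qquad\text{for all but a small set of }i\in U.\tag{2}$$
Thus $f_\alpha\restriction U<^*g$ for all $\alpha$. Taking $S=\operatorname{ran}h$ shows that every $h\in\prod_{i\in U}g(i)$ is $\le^*f_\alpha\restriction U$ for large $\alpha$.

Let $A$ be the set of $i\in U$ with $g(i)$ a successor. On $A$ we eventually have $f_\alpha=^*g-1$.

The set $C=\{i\in U:\omega\le\operatorname{cf}g(i)\le\kappa\}$ is small. To see this, apply (2) to a set $S$ containing a cofinal subset of $g(i)$ for each $i\in C$.

Put $E=E_\kappa\cup C$ and $B=U\setminus(A\cup C)$. On $B$, $h<g$ implies $h+1<g$, so $g\restriction B$ is an exact upper bound. ∎

## 3. Proofs of Theorem B and Corollary C

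**Proof of Theorem B.** The implications (c)⇒(a)⇒(b) are immediate. Assume (b) and apply Theorem A(2). Since $\sigma^+<\kappa<\aleph_\kappa$, we have $|E|\le c(\kappa)<\kappa$. The definition of a weak chain then gives $|B|=\kappa$.

For $i\in B$, let $\lambda_i=\operatorname{cf}g(i)$ and fix a cofinal $C_i\subseteq g(i)$ of order type $\lambda_i$. Put $h_\alpha(i)=\operatorname{otp}(C_i\cap f_\alpha(i))$ if $f_\alpha(i)<g(i)$, and $h_\alpha(i)=0$ otherwise. The sequence $\langle h_\alpha\rangle$ is $\le^*$-increasing in $\prod_{i\in B}\lambda_i$. By exactness, every member of this product is $<^*h_\alpha$ for all large $\alpha$. So a subsequence is a $\lambda$-scale. Its restriction to any non-small subset of $B$ is again a $\lambda$-scale.

Suppose $\lambda_i=\theta$ for all $i$ in some $I\in[B]^\sigma$. As $\theta>\sigma$ is regular, the $\theta$ constant functions are cofinal in $\prod_{i\in I}\lambda_i$. As $\theta<\lambda$, they are all $<^*$ a single member of the scale, a contradiction.

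So each value $\lambda_i$ is taken on a small set, and there are $\kappa$ distinct values. Restricting to one coordinate for each value gives (c). ∎

To recover Shelah's theorem, restrict a strict chain to $\sigma^{++}$ coordinates, obtain $\mathfrak a$ from (c), and take $\mathfrak b\in[\mathfrak a]^\sigma$. If $\mathcal S$ is cofinal in $[\mu]^\sigma$, the functions $\theta\mapsto\sup(s\cap\theta)$ for $s\in\mathcal S$ are cofinal in $\prod\mathfrak b$. Hence $|\mathcal S|\ge\mu^+$.

**Proof of Corollary C.** If $\mu<\aleph_\kappa$ then $c(\mu)<\kappa$, so part 1 follows from Theorem A(1). Part 2 is the case $\mu=2$.

For part 3, restrict the chain to $\sigma^{++}$ coordinates and apply Theorem B. Split the first $\sigma^{++}$ elements of $\mathfrak a$ into consecutive blocks of order type $\sigma^+$. The suprema of the blocks are distinct singular cardinals $\nu<\mu$ of cofinality $\sigma^+$. The product of each block has true cofinality $\mu^+$ modulo bounded sets, so $\operatorname{pp}(\nu)\ge\mu^+$. ∎

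The case $\mu<\kappa=\sigma^{++}$ of Shelah's conjecture is trivial. The first $\mu+1$ functions of a strict chain would be strictly increasing at some coordinate.

## 4. Proof of Theorem D

Assume the hypotheses of Theorem D. From now on $\kappa=\sigma^+$, so $\kappa^\sigma=\kappa$. For a set of ordinals $X$, let $e_X:\operatorname{otp}X\to X$ be its increasing enumeration.

We use Todorcevic's method of models as side conditions. As in Koszmider [5], the side conditions come from a family prepared in advance. Our family replaces his morass, and its members need not intersect in initial segments. Our conditions assign values on the whole of each side condition.

### 4.1. A family with few traces

The following lemma is a variant of the known constructions of cofinal Kurepa families from Jensen matrices; see [10].

**Lemma 4.1.** There is $\mathcal K\subseteq\mathcal P(\lambda)$, closed under finite intersections and with $\lambda\in\mathcal K$, such that for every $x\in[\lambda]^{\le\sigma}$:

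- $x$ is contained in a member of $\mathcal K$ of size at most $\kappa$;
- $|\{x\cap K:K\in\mathcal K\}|\le\sigma$.

*Proof.* We show by induction on $\nu\le\lambda$ that every set $W$ of size $\nu$ carries a map $F_W:[W]^{\le\sigma}\to[W]^{\le\kappa}$ with
$$|\{y\subseteq x:F_W(y)\cap x\subseteq y\}|\le\sigma\quad\text{for all }x\in[W]^{\le\sigma}.\tag{3}$$

This suffices. Let $\mathcal K$ consist of the $K\subseteq\lambda$ with $F_\lambda(y)\subseteq K$ for all $y\in[K]^{\le\sigma}$. Every trace $x\cap K$ is counted in (3). Since $\kappa^\sigma=\kappa$, closing $x$ under $F_\lambda$ in $\kappa$ steps gives a member of $\mathcal K$ of size at most $\kappa$.

For $\nu\le\kappa$, take $F_W(y)=W$. For $\nu>\kappa$ we may assume $W=\nu$. It is enough to find $A:[\nu]^{\le\sigma}\to[\nu]^{<\nu}$ such that
$$y\subseteq A(y)\text{ for all }y,\qquad|\{A(y):y\subseteq x\}|\le\sigma\text{ for all }x\in[\nu]^{\le\sigma}.\tag{4}$$
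Indeed, put $F_\nu(y)=F_{A(y)}(y)$. Any $y$ counted in (3) for $F_\nu$ and $x$ is also counted for $F_{A(y)}$ and $x\cap A(y)$. So there are at most $\sigma$ such $y$.

*Case 1: $\operatorname{cf}\nu>\sigma$.* Take $A(y)=\sup\{\xi+1:\xi\in y\}$. Then (4) holds because $x$ has at most $\sigma$ initial segments.

*Case 2: $\operatorname{cf}\nu\le\sigma$.* By $(*)$, enumerate $[\nu]^{\le\sigma}$ as $\langle y_\alpha:\alpha<\nu^+\rangle$, and fix a $\square_\nu$-sequence. Thus for limit $\alpha<\nu^+$ we have a club $C_\alpha\subseteq\alpha$ of order type less than $\nu$, and $C_\beta=C_\alpha\cap\beta$ for its limit points $\beta$. Fix increasing cardinals $\nu_j>\sigma$ ($j<\operatorname{cf}\nu$) cofinal in $\nu$.

Define $A_{0,j}=\emptyset$ and $A_{\alpha+1,j}=A_{\alpha,j}\cup y_\alpha$. For limit $\alpha$, let
$$A_{\alpha,j}=\begin{cases}\bigcup_{\beta\in C_\alpha}A_{\beta,j}&\text{if }|C_\alpha|\le\nu_j,\\ \emptyset&\text{otherwise.}\end{cases}$$
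By induction on $\alpha$, we have $|A_{\alpha,j}|\le\nu_j$, the sets $A_{\alpha,j}$ increase with $j$, and for each $\beta<\alpha$ the inclusion $A_{\beta,j}\subseteq A_{\alpha,j}$ holds for all large $j$.

Let $\alpha(y)$ be the least $\alpha$ such that $y\subseteq A_{\alpha,j}$ for some $j$. Let $A(y)=A_{\alpha(y),j}$ for the least such $j$. For (4), it suffices to show that $\{\alpha(y):y\subseteq x\}$ has size at most $\sigma$.

Suppose not, and let $\alpha<\nu^+$ be the supremum of its first $\kappa$ elements. Then $\operatorname{cf}\alpha=\kappa$. Let $C'$ be the set of limit points of $C_\alpha$ below $\alpha$. Whenever $\nu_j\ge|C_\alpha|$, coherence makes $\langle x\cap A_{\beta,j}:\beta\in C'\rangle$ increasing under inclusion, hence eventually constant. There are at most $\sigma$ such $j$, so all these sequences are constant from some $\beta^*\in C'$ on.

Now let $y\subseteq x$ with $\alpha(y)<\alpha$. Choose $\beta\in C'$ above $\alpha(y)$ and $\beta^*$. For large $j$,
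$$y\subseteq x\cap A_{\beta,j}=x\cap A_{\beta^*,j}.$$
So $\alpha(y)\le\beta^*$, contradicting the choice of $\alpha$. ∎

### 4.2. Preparing the side conditions

Call a set $M$ *suitable* if $|M|=\sigma$, $\sigma+1\subseteq M$ and ${}^{<\sigma}M\subseteq M$. If $M\prec H(\chi)$ is suitable, then every small subset of $M$ belongs to $M$, and every element of $M$ of size at most $\sigma$ is a subset of $M$.

Let $\mathcal H$ be the set of suitable $H\prec H(\kappa)$. Its members are transitive. Since $\sigma^{<\sigma}=\sigma$, every subset of $H(\kappa)$ of size at most $\sigma$ is contained in one of them.

**Lemma 4.2.** There is a ${<}\kappa$-directed closed, $\kappa^+$-c.c. forcing $\mathbb S$ which adds a $\subseteq$-increasing sequence $\langle H_i:i<\kappa\rangle$ in $\mathcal H$ and a family $\mathcal F\subseteq[\lambda]^{\le\sigma}$ with the following properties.

**(F1)** For $X,Y\in\mathcal F$, the set $\delta_X:=X\cap\kappa$ is an ordinal, and $e_X^{-1}[X\cap Y]\in H_{\delta_X}$.

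**(F2)** For every large regular $\chi$ and every $z\in H(\chi)$, there is a suitable $M\prec H(\chi)$ with $z\in M$ such that $Z=M\cap\lambda$ belongs to $\mathcal F$ and

- (a) $X\cap Z\in M$ for all $X\in\mathcal F$ with $\delta_X<\delta_Z$;
- (b) $e_Z^{-1}[Y]\in H_{\delta_Z}$ for all $Y\in M\cap[\lambda]^{\le\sigma}$.

*Proof.* Fix $\mathcal K$ from Lemma 4.1. A condition consists of a weakly $\subseteq$-increasing sequence $\langle H_i:i<\eta\rangle$ in $\mathcal H$, where $\eta<\kappa$, and a set $\mathcal A$ of at most $\sigma$ pairs $(X,P)$. In each pair, $X\in[\lambda]^{\le\sigma}$, the set $\delta_X=X\cap\kappa$ is an ordinal below $\eta$, and $P\subseteq\mathcal P(X)$. For all $(X,P),(Y,Q)\in\mathcal A$, possibly equal, and all $K\in\mathcal K$, we require:

- **(S1)** $e_X^{-1}[X\cap Y\cap K]\in H_{\delta_X}$;
- **(S2)** if $\delta_Y<\delta_X$, then $X\cap Y\cap K\in P$.

A stronger condition end-extends the sequence and enlarges $\mathcal A$. The union of a directed set of at most $\sigma$ conditions is a lower bound for it. The sequence in a condition can be extended to any greater length below $\kappa$.

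Let $\mathcal F$ be the set of all $X$ occurring in the generic filter $G$. Then (F1) is (S1) with $K=\lambda$.

*Chain condition.* For a condition $s$, let $T_s$ be the union of the sets $X$ occurring in $s$. Given $\kappa^+$ conditions, use $\kappa^\sigma=\kappa$ to thin them out so that:

- the sets $T_s$ form a $\Delta$-system with root $R$;
- all have the same sequence $\langle H_i:i<\eta\rangle$;
- all have the same set $\{(X\cap R,\delta_X):(X,P)\in\mathcal A^s\}$.

Choose $K_0\in\mathcal K$ of size at most $\kappa$ containing $R$. After discarding at most $\kappa$ conditions, we have $T_s\cap K_0=R$ for all remaining $s$.

We claim that the union of two remaining conditions $s\neq s'$ is a condition. Let $(X,P)\in\mathcal A^s$ and $(Y,Q)\in\mathcal A^{s'}$. Choose $Y^*$ occurring in $s$ with $Y^*\cap R=Y\cap R$ and $\delta_{Y^*}=\delta_Y$. For $K\in\mathcal K$,
$$X\cap Y\cap K=X\cap Y^*\cap R\cap K=X\cap Y^*\cap(K_0\cap K).$$
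So (S1) and (S2) for $X,Y$ follow from the same requirements in $s$. The other direction is symmetric.

*Proof of (F2).* Given a condition $s$ and a name $\dot z\in H(\chi)$, take a suitable $M_0\prec H(\chi)$ containing $s,\dot z,\mathbb S,\mathcal K,\lambda$. Put
$$\delta=M_0\cap\kappa,\qquad Z=M_0\cap\lambda,\qquad P=M_0\cap[\lambda]^{\le\sigma}.$$
Using the closure of $M_0$, build a decreasing $\sigma$-sequence of conditions in $M_0$ below $s$ that meets every dense open set in $M_0$. Let $s'$ be its union. The sequence of $s'$ has length $\delta$.

Every $X$ occurring in $s'$ belongs to $M_0$, so $X\subseteq Z$. The set $\{X\cap K:K\in\mathcal K\}$ belongs to $M_0$ and has size at most $\sigma$, so it is a subset of $P$.

Choose $H_\delta\in\mathcal H$ which includes all earlier $H_i$ and contains $e_Z^{-1}[Y]$ for every $Y\in P\cup\{Z\cap K:K\in\mathcal K\}$. Append $H_\delta$ to $s'$ and add the pair $(Z,P)$.

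The result is a condition. For an old $X$ we have $X\cap Z\cap K=X\cap K\in P$. This gives (S1) and (S2) for $Z,X$, and reduces (S1) for $X,Z$ to (S1) for $X,X$. The choice of $H_\delta$ also gives (S1) for $Z,Z$.

If this condition is in $G$, then $G$ meets inside $M_0$ every dense open set belonging to $M_0$. Hence $M=M_0[G]\prec H(\chi)^{V[G]}$ and $M\cap V=M_0$. Since $\mathbb S$ adds no $\sigma$-sequences of ground model elements, $M$ is suitable and $M\cap[\lambda]^{\le\sigma}=P$. Now (a) follows from (S2) with $K=\lambda$, and (b) from the choice of $H_\delta$. ∎

From now on we work in the extension by $\mathbb S$. Cofinalities and $H(\kappa)$ are unchanged, and $\kappa^\sigma=\kappa$ still holds.

### 4.3. Patterns

Let $\langle X_k:k<\tau\rangle$, with $\tau<\sigma$, be a sequence in $[\lambda]^{\le\sigma}$. Its *pattern* is $\langle\pi_{kl}:k,l<\tau\rangle$, where
$$\pi_{kl}=\{(\xi,\zeta):e_{X_k}(\xi)=e_{X_l}(\zeta)\}.$$
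The pattern determines each $\operatorname{otp}X_k$, as the domain of $\pi_{kk}$.

A *realization* of the pattern is a sequence of strictly increasing maps $\psi_k:\operatorname{otp}X_k\to\mathrm{Ord}$ such that $\psi_k(\xi)=\psi_l(\zeta)$ whenever $(\xi,\zeta)\in\pi_{kl}$. The equations $\psi\circ e_{X_k}=\psi_k$ identify realizations with maps $\psi:\bigcup_kX_k\to\mathrm{Ord}$ that are strictly increasing on each $X_k$.

**Lemma 4.3.** Let $i<\kappa$. Suppose each $X_k$ is either small or a member of $\mathcal F$ with $\delta_{X_k}\le i$. Then the pattern belongs to $H_i$, and it has a realization in $H_i$.

*Proof.* Each $\operatorname{otp}X_k$ is in $H_i$, either because it is below $\sigma$ or by (F1) with $X=Y$.

If $X_k,X_l\in\mathcal F$ and $\delta_{X_k},\delta_{X_l}\le i$, then $\pi_{kl}$ is the order isomorphism between two sets that belong to $H_i$ by (F1). Otherwise $\pi_{kl}$ is a small subset of $H_i$. In both cases $\pi_{kl}\in H_i$, and the whole pattern is in $H_i$ by closure.

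The order isomorphism of $\bigcup_kX_k$ onto its order type gives a realization in $H(\kappa)$. By elementarity there is one in $H_i$. ∎

### 4.4. The main forcing

A condition in $\mathbb P$ is a tuple $p=(a,b,\mathcal N,t,\langle f_i:i\in b\rangle)$, where $a\subseteq\lambda$, $b\subseteq\kappa$ and $\mathcal N\subseteq\mathcal F$ are small. For every $i<\kappa$ write
$$d_i^p=a\cup\bigcup\{X\in\mathcal N:\delta_X\le i\}.$$
For each $i\in b$ we require:

- **(C1)** $f_i:d^p_i\to\kappa\cap H_i$, and $t(i)\in\kappa\cap H_i$, where $t$ is a function with domain $b$;
- **(C2)** if $X\in\mathcal N$ and $\delta_X\le i$, then $f_i\circ e_X$ is strictly increasing and belongs to $H_i$.

Put $q\le p$ if $a^q,b^q,\mathcal N^q,t^q$ include the corresponding parts of $p$, if $f_i^q\supseteq f_i^p$ for $i\in b^p$, and if

- **(C3)** $f_i^q$ is strictly increasing on $a^p$ for every $i\in b^q\setminus b^p$.

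This relation is transitive. The value $f_i(\alpha)$ will be the value at $i$ of the $\alpha$-th function in the chain. The function $t$ is needed only for the chain of sets.

**Lemma 4.4.** $\mathbb P$ is ${<}\sigma$-directed closed and $\kappa^+$-c.c.

*Proof.* Since $\sigma$ is regular, the coordinatewise union of a small directed family is a condition below all its members. By directedness, each instance of (C2) or (C3) is witnessed in a single member.

Given $\kappa^+$ conditions, thin them out so that the sets $a\cup\bigcup\mathcal N$ form a $\Delta$-system with root $R$. Thin again so that $b$, $t$ and $\langle f_i\restriction R:i\in b\rangle$ are constant. Both steps use $\kappa^\sigma=\kappa$. The coordinatewise union of two remaining conditions satisfies (C1) and (C2). It extends both, since (C3) is vacuous. ∎

**Lemma 4.5.** Let $p\in\mathbb P$.

1. For each $\alpha<\lambda$ there is $q\le p$ with $\alpha\in a^q$.
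2. For each $i\in\kappa\setminus b^p$ there is $q\le p$ with $i\in b^q$. Given $\beta\in a^p$, we can also arrange $t^q(i)=f_i^q(\beta)$.

*Proof.* For part 1, add $\alpha$ to $a^p$ and put $f_i(\alpha)=0$ for those $i\in b^p$ where it is not yet defined.

For part 2, apply Lemma 4.3 to a list consisting of $a^p$ and the sets $X\in\mathcal N^p$ with $\delta_X\le i$. A realization in $H_i$ gives a map $f_i:d_i^p\to\kappa\cap H_i$ that satisfies (C2) and is strictly increasing on $a^p$. We may take any element of $\kappa\cap H_i$ as $t(i)$. ∎

**Lemma 4.6.** $\mathbb P$ forces that every function from $\sigma$ to $\kappa$ is bounded.

*Proof.* Suppose $p$ forces $\dot h:\sigma\to\kappa$. Take $M$ as in (F2) containing $p,\dot h,\mathbb P,\lambda$ and $\langle H_i:i<\kappa\rangle$. Let $Z=M\cap\lambda$ and $\delta=M\cap\kappa$. Small subsets of $\delta$ are bounded in $\delta$, and $H_i\subseteq M$ for all $i<\delta$.

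Since $b^p\subseteq\delta=\delta_Z$, adding $Z$ to $\mathcal N^p$ gives a condition $p^+\le p$. We show that $p^+$ forces $\operatorname{ran}\dot h\subseteq\delta$.

Fix $\xi<\sigma$ and a condition $q\le p^+$ deciding $\dot h(\xi)$. It suffices to find $r\in M$ that decides $\dot h(\xi)$ and is compatible with $q$. Put $b_0=b^q\cap\delta$.

*Step 1: coordinates at or above $\delta$.* Let $i\in b^q\setminus b_0$ and $Y\in M\cap[\lambda]^{\le\sigma}$. Then $Y\subseteq Z\subseteq d_i^q$, and
$$f_i^q\circ e_Y=(f_i^q\circ e_Z)\circ(e_Z^{-1}\circ e_Y).$$
The first factor is in $H_i$ by (C2). The second is the increasing enumeration of $e_Z^{-1}[Y]$, so it is in $H_\delta\subseteq H_i$ by (F2)(b). Therefore
$$f_i^q\circ e_Y\text{ is strictly increasing and belongs to }H_i.\tag{5}$$

*Step 2: copying the lower part of $q$ into $M$.* Let $X_0=a^q$, and let $\langle X_k:0<k<\tau\rangle$, with $\tau<\sigma$, list the $X\in\mathcal N^q$ with $\delta_X<\delta$. Put $W=\bigcup_{k<\tau}X_k$. By Lemma 4.3 the pattern of this sequence lies in some $H_i$ with $i<\delta$, hence in $M$.

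Let $c_k$ be the restriction of $e_{X_k}$ to $e_{X_k}^{-1}[X_k\cap Z]$. The map $c_0$ is a small subset of $M$. For $k>0$, the domain of $c_k$ is in $M$ by (F1), its range is in $M$ by (F2)(a), and $c_k$ is the order isomorphism between them. Hence $\langle c_k:k<\tau\rangle\in M$.

The maps $e_{X_k}$ form a realization of the pattern, take values in $\lambda$, and extend the maps $c_k$. By elementarity there is a realization $\langle\psi_k:k<\tau\rangle\in M$ with the same properties. It corresponds to a map
$$\psi:W\to Z\quad\text{with}\quad\psi\circ e_{X_k}=\psi_k\quad\text{and}\quad\psi\restriction(W\cap Z)=\mathrm{id}.$$
Each $\psi_k$ equals $e_Y$ for $Y=\operatorname{ran}\psi_k\in M$, so (5) applies to it.

*Step 3: reflecting $q$.* For $i\in b_0$ let $g_i=f_i^q\restriction(d_i^q\cap Z)$. This is the union of $f_i^q\restriction(a^q\cap Z)$, which is a small subset of $M$, and the functions
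$$(f_i^q\circ e_{X_k})\circ c_k^{-1}\qquad(k>0,\ \delta_{X_k}\le i).$$
These functions belong to $M$ by (C2) and Step 2. So $\langle g_i:i\in b_0\rangle\in M$. Also $t^q\restriction b_0\in M$.

Consider the following requirements on a condition $r$. All their parameters lie in $M$.

- **(R1)** $r$ decides $\dot h(\xi)$.
- **(R2)** $b_0\subseteq b^r$, $t^r\restriction b_0=t^q\restriction b_0$, and $g_i\subseteq f_i^r$ for $i\in b_0$.
- **(R3)** For $i\in b^r\setminus b_0$ and $k<\tau$, we have $\operatorname{ran}\psi_k\subseteq d_i^r$, and $f_i^r\circ\psi_k$ is strictly increasing and belongs to $H_i$.

By (5), $q$ satisfies all three. So some $r\in M$ does. For this $r$ we have $b^r\subseteq\delta$, so $b^r\cap b^q=b_0$. We also have $\mathcal N^r\subseteq M$ and $d_i^r\subseteq Z$ for all $i<\kappa$.

*Step 4: amalgamation.* Define $u$ by taking the unions of the components $a,b,\mathcal N,t$ of $q$ and $r$. Then $d_i^u=d_i^q\cup d_i^r$. We define $f_i^u$ in three cases.

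*If $i\in b_0$,* let $f_i^u=f_i^q\cup f_i^r$. This is a function by (R2), since $d_i^q\cap d_i^r\subseteq Z$. Requirement (C2) is inherited from $q$ and $r$.

*If $i\in b^q\setminus b_0$,* let $f_i^u=f_i^q$. The domain is correct because $d_i^r\subseteq Z\subseteq d_i^q$. By (5), requirement (C2) also holds for the members of $\mathcal N^r$, and $f_i^u$ is strictly increasing on $a^r$.

*If $i\in b^r\setminus b_0$,* then $i<\delta$, so $d_i^q\subseteq W$. Let
$$f_i^u=f_i^r\cup\big((f_i^r\circ\psi)\restriction d_i^q\big).$$
The composition is defined by (R3). The two parts agree on their common domain, since $\psi$ is the identity on $W\cap Z$. Whenever $X_k\subseteq d_i^q$ we have $f_i^u\circ e_{X_k}=f_i^r\circ\psi_k$. So (R3) gives (C2) for the members of $\mathcal N^q$, while (C2) for $\mathcal N^r$ is inherited. Taking $k=0$ shows that $f_i^u$ is strictly increasing on $a^q$.

In all three cases the values lie in $\kappa\cap H_i$, so $u$ is a condition. The second case verifies (C3) for $u\le r$, and the third verifies it for $u\le q$. Thus $q$ and $r$ decide the same value for $\dot h(\xi)$, and that value lies in $M\cap\kappa=\delta$. ∎

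**Proof of Theorem D.** By Lemmas 4.2, 4.4 and 4.6, the iteration $\mathbb S*\dot{\mathbb P}$ is ${<}\sigma$-directed closed and preserves cofinalities. By Lemma 4.5, the generic filter gives total functions $f_i:\lambda\to\kappa$ for $i<\kappa$, and $t:\kappa\to\kappa$. For $\alpha<\lambda$ define
$$\varphi_\alpha(i)=f_i(\alpha),\qquad S_\alpha=\{i<\kappa:t(i)\le\varphi_\alpha(i)\}.$$

Let $\alpha<\beta<\lambda$, and take $p$ in the generic filter with $\alpha,\beta\in a^p$. By (C3), $\varphi_\alpha(i)<\varphi_\beta(i)$ for all $i$ outside the small set $b^p$. Hence $\langle\varphi_\alpha:\alpha<\lambda\rangle$ is a strict chain, and $S_\alpha\setminus S_\beta\subseteq b^p$.

By Lemma 4.5(2) and genericity, unboundedly many $i<\kappa$ satisfy $\varphi_\alpha(i)<t(i)=\varphi_\beta(i)$. So $|S_\beta\setminus S_\alpha|=\kappa$. ∎

**Corollary E.** Let $2\le n<\omega$. Relative to a supercompact cardinal, it is consistent that $\sigma$ is a singular strong limit cardinal and ${}^{\sigma^+}\sigma^+$ contains a strict chain of length $\sigma^{+n}$ modulo $[\sigma^+]^{<\sigma}$.

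*Proof.* By Laver [6], we may assume that $\sigma$ remains supercompact after any ${<}\sigma$-directed closed forcing. Add a Cohen subset of $\sigma^+$ to obtain $2^\sigma=\sigma^+$, and apply Theorem D with $\lambda=\sigma^{+n}$. Then $\sigma$ is still measurable. Prikry forcing makes it a strong limit of cofinality $\omega$ and preserves all cardinals, so the chain persists. ∎

## References

1. M. Gitik, *Extender-based forcings with overlapping extenders and negations of the Shelah Weak Hypothesis*, J. Math. Log. 20 (2020).
2. T. Inamdar, *On strong chains of sets and functions*, Mathematika 69 (2023); arXiv:2210.01505.
3. B. Irrgang, *On $\omega_3$-chains in $P(\omega_1)$ mod finite*, arXiv:0811.0548.
4. P. Koszmider, *On the existence of strong chains in $\wp(\omega_1)/\mathrm{Fin}$*, J. Symbolic Logic 63 (1998).
5. P. Koszmider, *On strong chains of uncountable functions*, Israel J. Math. 118 (2000).
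6. R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. 29 (1978).
7. S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.
8. S. Shelah, *Logical dreams*, Bull. Amer. Math. Soc. 40 (2003); arXiv:math/0211398.
9. S. Shelah, *On long increasing chains modulo flat ideals*, Math. Log. Q. 56 (2010); arXiv:0705.4130.
10. S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
11. B. Veličković and G. Venturi, *Proper forcing remastered*, arXiv:1110.0610.
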